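# The critical field, the soft mode and the single monopole of skyrmion annihilation in helimagnets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A magnetic skyrmion can lose its charge continuously only if the modulus of the magnetization varies. In the Landau theory that allows this, annihilation by an applied field has been inferred from numerical, axially symmetric profiles. Here we prove how it happens at sufficiently negative rescaled temperature $T$. Without assuming symmetry, we classify the high-field equilibria up to almost twice the skyrmion energy. There are exactly two below a critical field $b_a$, one at it, and none above it. They merge in a nondegenerate fold with exactly one soft mode, and $b_a\sim 3^{7/3}2^{-17/6}|T|^{5/6}/\log|T|$. At the fold the modulus is still almost saturated. In the relaxation beyond it, the magnetization vanishes at exactly one point of space-time, a nondegenerate monopole at the skyrmion center. The emergent elastic stiffness there is positive definite, and much larger than in the static skyrmion. We also give, for every temperature, an explicit field above which no localized equilibrium exists.

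**Main**

Skyrmions originate in nuclear physics[1]. In chiral magnets they are stabilized by the Dzyaloshinskii-Moriya interaction[2], and their use as bits requires controlled deletion[3]. For a magnetization of fixed length the mathematical theory is well developed. It covers existence[4], stability[5], small-radius asymptotics[6,7] and, most recently, uniqueness and symmetry of minimizers[8-10]. That model, however, has a skyrmion at arbitrarily high field[4], so it has no annihilation field.

With a variable modulus, Rößler, Leonov and Bogdanov[11] found a collapse line numerically. Hu[12] computed the axially symmetric spin waves and found that one frequency vanishes at the critical field. Extrapolating along this mode, Hu concluded that annihilation starts at the center, where the modulus and an emergent elastic stiffness vanish together. These calculations leave open whether nonsymmetric states or modes intervene, how the critical field depends on temperature, and what an actual solution of an evolution equation does.

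We study the free energy density of ref. [12] for fields $\mathbf m:\mathbb R^2\to\mathbb R^3$,

$$\phi=|\nabla\mathbf m|^2+2\,\mathbf m\cdot\nabla\times\mathbf m-2bm_3+T|\mathbf m|^2+|\mathbf m|^4,\qquad b>0. \tag{1}$$

A general chiral coefficient $2\kappa$ follows by scaling, with critical field $\kappa^3b_a(T/\kappa^2)$. The uniform state is $Me$, where $e=(0,0,1)$ and $M>0$ solves $2M^3+TM=b$. Put

$$n=\mathbf m/M,\qquad v=n-e,\qquad h=b/M,\qquad \epsilon^{-2}=2M^2=h-T .$$

At fixed $T$, $b=h\sqrt{(h-T)/2}$ increases with $h$. Up to a total derivative, the excess free energy is $M^2E$, with

$$E(n)=\int_{\mathbb R^2}|\nabla n|^2+2\,v\cdot\nabla\times v+h|v|^2+\frac{(1-|n|^2)^2}{2\epsilon^2}. \tag{2}$$

An *equilibrium* is a critical point with $0\ne v\in H^1$. A *Bloch field* has the form $n=u(r)e_\varphi+w(r)e$ in polar coordinates. The Belavin-Polyakov profile[13] $U_0=(2re_\varphi+(r^2-1)e)/(1+r^2)$ has exchange energy $8\pi$.

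The first result holds for any temperature, charge and energy (Methods A).

**Theorem 1.** *There is no equilibrium if $h>1$ and $128(h-1)^3\ge27(h-T)$.*

For large negative $T$ this excludes equilibria above about $0.42\,|T|^{5/6}$. In that regime, where the helical period far exceeds the correlation length $\epsilon$, we determine the transition exactly (Methods B-D).

**Theorem 2.** *Fix $8\pi<E_0<16\pi$. For all sufficiently negative $T$ there is a field $b_a>|T|^{3/4}$ such that, for $b\ge|T|^{3/4}$, the equilibria with $E\le E_0$ are, up to translation, exactly the following Bloch fields.*

*(i) For $b<b_a$ there are two: a skyrmion $n_+$, which is a strict local minimizer modulo translations, and a saddle $n_-$ with one unstable direction. Translations are their only zero modes.*

*(ii) For $b=b_a$ there is one, $n_a$, at which the two branches join in a nondegenerate fold. Its Hessian is nonnegative and has exactly one zero mode besides translations. This mode is of Bloch form.*

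*(iii) For $b>b_a$ there is none.*

*As $b\uparrow b_a$ at fixed $T$, the difference $E(n_-)-E(n_+)$ is of order $(b_a-b)^{3/2}$, and the lowest axially symmetric spin-wave frequency of $n_+$ is of order $(b_a-b)^{1/4}$. As $T\to-\infty$,*

$$b_a=\frac{|T|^{5/6}}{\sqrt2}\left[\frac{81(\ell_a-1)}{4(4\ell_a-1)^4}\right]^{1/3}\left(1+O(|T|^{-1/7})\right)\sim\frac{3^{7/3}}{2^{17/6}}\,\frac{|T|^{5/6}}{\log|T|}, \tag{3}$$

*where $\ell_a$ is the large root of $9\exp(6\ell+6\gamma+3)=16(\ell-1)(4\ell-1)^2|T|$ and $\gamma$ is Euler's constant. The core radius of $n_a$ is $\lambda_a\sim(16/(3|T|))^{1/3}$, and $|n_a|=1+O(|T|^{-1/3})$ uniformly.*

The mode therefore softens while the modulus is far from zero, and the charge can change only in the nonlinear motion that follows. Pure precession conserves $|\mathbf m|$, so we follow this motion with the relaxation equation

$$\partial_tn=-\tfrac12\,\delta E/\delta n=\Delta n-2\nabla\times n-hv+\epsilon^{-2}(1-|n|^2)n, \tag{4}$$

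for Lipschitz initial data $n_0$ with $n_0-e\in H^1$ (Methods E).

**Theorem 3.** *There are $\delta_0,C>0$ such that the following holds for all sufficiently negative $T$ and all $b_a<b\le|T|$.*

*(i) Every solution with $E(n_0)\le E_0$ converges uniformly to $e$.*

*(ii) Let $n_0$ be a Bloch field of nonzero degree with $E(n_0)\le8\pi$ and $\||n_0|-1\|_\infty+\epsilon\|\nabla n_0\|_\infty\le\delta_0$. Then $n$ has exactly one zero in $\mathbb R^2\times[0,\infty)$. It lies at the center, at a time $t_*$, and*

$$n=\big(-\alpha_1x_2,\ \alpha_1x_1,\ \alpha_2(t-t_*)\big)+O(|x|^2+|t-t_*|^2),\qquad \alpha_1^2,\ \alpha_2\in[\,|T|/C,\ C|T|\,]. \tag{5}$$

*The critical skyrmion $n_0=n_a$ satisfies these hypotheses for $b_a<b\le2b_a$.*

This proves that annihilation takes place at the center, as proposed in ref. [12]. The event is the space-time counterpart of the monopole that unwinds skyrmion tubes[14].

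It also shows that the emergent stiffness need not vanish when the charge changes. The stiffness eigenvalues of ref. [12] are $2$ and $4$ times $|\partial_r\mathbf m|^2$ and $r^{-2}|\partial_\varphi\mathbf m|^2$. By eq. (5), all four are of order $T^2$ at the monopole, whereas they are $O(|T|^{5/3})$ for $n_a$. They vanish in ref. [12] because the modulus and the polar angle $\theta$ are extrapolated linearly, which keeps $\theta'(0)$ finite. Along eq. (4), $\theta'(0)$ diverges and its product with the modulus has a nonzero limit.

The closest analytical precedent is the work of Derras-Chouk, Chudnovsky and Garanin[15] on lattice spins of fixed length. Using a Belavin-Polyakov ansatz, they obtained a three-term balance of the type in eq. (D2) below, with the corresponding collapse law and the exponents $3/2$ and $1/4$. In our problem the longitudinal response replaces the lattice correction, and the balance is derived with controlled errors from the field equation. Our Bessel-function tail follows refs. [6,7,16]. A related rigidity problem without the chiral term is treated in ref. [17]. Theorems 2 and 3 do not cover the neighborhood of the ordering temperature, and Theorem 3 does not include precession or noise.

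**Methods**

*A. Scaling identities and proof of Theorem 1*

Measure length in a unit $\lambda$ and put $k=\lambda$, $\mu^2=h\lambda^2$, $\eta=\epsilon^2/\lambda^2$. The equilibrium equation is

$$-\Delta v+2k\nabla\times v+\mu^2v=pn,\qquad \eta p=1-|n|^2. \tag{A1}$$

By elliptic regularity $v$ lies in every $H^j$. For $h>1$ it decays exponentially with its derivatives, since the linearization at $e$ is positive definite. With $\|\cdot\|$ the $L^2$ norm, set

$$D=\|\nabla v\|^2,\qquad S=\|v\|^2,\qquad P=\|p\|^2,\qquad V=-\int v\cdot\nabla\times v .$$

Then $E=D-2kV+\mu^2S+\eta P/2$ and $|V|\le\sqrt{DS}$. Stationarity under dilations (Derrick's identity) and testing with $v$ give

$$kV=\mu^2S+\eta P/2,\qquad D-2kV+\mu^2S=\int p\,n\cdot v\le\sqrt{PS}. \tag{A2}$$

For the inequality, note that $|n|<1$ where $p>0$, while $n\cdot v>0$ where $p<0$.

Take $\lambda=1$, $h>1$ and $y=V/S$. Then $D/S\ge y^2$ and $P/S=2(y-h)/\epsilon^2$, so eq. (A2) gives $(y-1)^4<2(y-h)/\epsilon^2$. The inequality of arithmetic and geometric means gives $(y-1)^4\ge\frac{256}{27}(h-1)^3(y-h)$. Hence $128(h-1)^3<27\epsilon^{-2}$, which proves Theorem 1.

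We record two further facts. The first identity in eq. (A2) implies

$$\mu^2\sqrt S\le k\sqrt D,\qquad \mu^2S+\eta P/2=kV\le D/h,\qquad E=D-kV. \tag{A3}$$

In the unit $\lambda=\epsilon$, with time unit $\epsilon^2$, the bound $|\nabla\times n|\le\sqrt2|\nabla n|$ shows that solutions of eq. (4) satisfy

$$(\partial_t-\Delta)|n|^2\le2|n|^2(1+2\epsilon^2-|n|^2)\quad\text{where }|n|\ge1. \tag{A4}$$

In particular, equilibria have $|n|^2\le1+2\epsilon^2$.

By Theorem 1, it suffices to prove Theorem 2 for $|T|^{1/4}\le h\le|T|^{1/3}$, which we assume in Methods B-D. Put $L=\log|T|$. We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for a two-sided bound, and $A\lessapprox B$ for $A\le CL^CB$, where $C$ depends only on $E_0$. Thus $h^{-2}\lesssim\epsilon\lesssim h^{-3/2}$.

*B. Every low-energy equilibrium is close to a Belavin-Polyakov profile*

**Lemma B1.** *Let $N:\mathbb R^2\to S^2$ satisfy $N-e\in H^2$ and $\|\nabla N\|^2\le E_1<16\pi$. Put $\tau=\Delta N+|\nabla N|^2N$. If $\vartheta=\|\tau\|\,\|N-e\|$ is small enough in terms of $E_1$, then $\|\nabla N\|^2-8\pi|\deg N|\le2\vartheta$.*

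*Proof.* We adapt Topping's estimate of the antiholomorphic energy[18]. After a reflection of the plane, $\deg N\ge0$. Put

$$A=\partial_1N+N\times\partial_2N,\qquad J=A-iN\times A,\qquad \omega=N\cdot\partial_1N\times\partial_2N .$$

Then $|A|^2=|\nabla N|^2-2\omega$, so $\|A\|^2$ is the quantity to be bounded. Direct differentiation gives

$$(\partial_1-i\partial_2)J=\tau-iN\times\tau-|A|^2N,$$

and hence $\|\nabla J\|\le\sqrt2\|\tau\|+\|A\|_4^2$. We use the improved Sobolev inequality[19]

$$\|J\|_4^2\le C\|\nabla J\|\,[J],\qquad [J]=\sup_{t>0}\sqrt t\,\|\exp(t\Delta)J\|_\infty .$$

We claim that $[J]\to0$ as $\vartheta\to0$. Both quantities are invariant under translations and dilations, so it is enough to show that $J\rightharpoonup0$ in $L^2$ along every sequence with $\vartheta\to0$. Along a subsequence, either $\|N-e\|\to0$ or $\|\tau\|\to0$. Since $\nabla\cdot(N\times\nabla N)=N\times\tau$, the weak limit is in both cases a weakly harmonic map of finite energy. Such a map is rational or antirational, with energy $8\pi|\deg|$[20,21]. Its $\|A\|^2$ is therefore a multiple of $16\pi$, and is zero by lower semicontinuity. This proves the claim.

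It follows that $\|A\|_4^2\le\|\tau\|$ for small $\vartheta$. The degree formula gives $\int N_3\,\omega=0$, so

$$\int N_3|A|^2=\int N_3|\nabla N|^2=-\int\tau\cdot(N-e).$$

Therefore $\|A\|^2\le\vartheta+\|1-N_3\|\,\|A\|_4^2\le2\vartheta$. ∎

Below, $O(2)$ acts on the first two components of $n$, and $R_\beta$ is the rotation by $\beta$.

**Lemma B2.** *For any equilibrium with $E\le E_0$, one can choose the origin, $R\in O(2)$ and a unit $\epsilon\sqrt h\lesssim\lambda\lesssim1/h$ so that $\|\nabla(n-RU_0)\|\lessapprox h^{-1/4}$ and $\|\nabla n\|_\infty+\|\nabla n\|_{H^2}+\|p\|_\infty\lesssim1$.*

*Proof.* By eq. (A3), $D\le E_0/(1-1/h)$. In the unit $\lambda=\epsilon$, elliptic estimates bound $\nabla n$, and $\int(1-|n|^2)^2\lesssim1/h$. Hence $|n|\to1$ uniformly as $T\to-\infty$.

Now choose $\lambda$ so that $\|\nabla n\|_\infty=1$. Eq. (A1) implies

$$-\tfrac\eta2\Delta p+|n|^2p=|\nabla n|^2+2k\,n\cdot\nabla\times n+\mu^2n\cdot v. \tag{B1}$$

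Testing with $p$ gives $\sqrt P\lesssim(1+k)\sqrt D$. By eqs. (A2, A3),

$$D\lesssim\sqrt{PS}\lesssim(k/\mu^2+1/h)D .$$

Thus $\mu^2\lesssim k$, which means $k,\mu^2\lesssim1/h$.

The maximum principle in eq. (B1) now gives $\|p\|_\infty\lesssim1$. Eq. (A1) gives $\|\Delta n\|_\infty\lesssim1$ and $\|\Delta n\|\lesssim\sqrt P+k\lesssim1$. Differentiating eq. (B1) and testing with $\nabla p$ gives $\|\nabla p\|\lesssim1$, and then $\|\nabla n\|_{H^2}\lesssim1$.

Since $\nabla n$ is uniformly Hölder continuous, $|\nabla n|\ge1/2$ on a disc of fixed radius. So $1\lesssim\|\nabla n\|_4^2\lesssim\sqrt D\,\|\Delta n\|$, and $P\gtrsim1$. Eq. (A3) gives $\eta\lesssim1/h$. Hence $\lambda\gtrsim\epsilon\sqrt h$ and $\mu\gtrsim h\epsilon\gtrsim1/h$.

Let $N=n/|n|$. The bounds on $p$ give $\|n-N\|_{H^1}\lesssim\eta$, and the tangential part of eq. (A1) gives $\|\tau\|\lesssim k+\eta\lesssim\mu$. Also $\mu\|N-e\|\lesssim h^{-1/2}$. By Lemma B1, $\|\nabla N\|^2=8\pi|\deg N|+O(h^{-1/2})$, which forces $|\deg N|=1$.

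The rigidity theorem of ref. [7] (Theorem 2.4) states that a map of degree $\pm1$ satisfies

$$\|\nabla(N-\Phi)\|^2\le C(\|\nabla N\|^2-8\pi)$$

for some $\Phi=RU_0((x-x_0)/\lambda')$ with $R\in O(3)$. Our upper and lower gradient bounds force $\lambda'\asymp1$, so we may take $\lambda'=1$ and $x_0=0$.

It remains to align $Re$ with $e$. On the unit disc, $N-\Phi$ is within $O(h^{-1/4})$ in $L^2$ of its mean $c$. So $|\Phi+c|^2-1=2c\cdot\Phi+|c|^2$ is equally small there. As $1,\Phi_1,\Phi_2,\Phi_3$ are linearly independent, $|c|\lesssim h^{-1/4}$. Poincaré's inequality on dyadic discs gives, for any field $\xi$,

$$|\operatorname{mean}_{B_1}\xi-\operatorname{mean}_{B_{1/\mu}}\xi|\lessapprox\|\nabla\xi\|. \tag{B2}$$

On $B_{1/\mu}$ the means of $N$ and $\Phi$ are $e+O(h^{-1/2})$ and $Re+O(\mu)$. Thus $|Re-e|\lessapprox h^{-1/4}$, and $R$ can be replaced by an element of $O(2)$. ∎

*C. Reduction to position, radius and helicity*

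We now let $\lambda$ range over $[\epsilon\sqrt h/L,\ L/h]$. There

$$\delta:=k+\mu^2+\eta\lessapprox h^{-1}\lessapprox\mu\lessapprox h^{-1/2},\qquad k/\mu=h^{-1/2}.$$

Put $\|\xi\|_\mu^2=\|\nabla\xi\|^2+\mu^2\|\xi\|^2$, denote the dual norm by $\|\cdot\|_\mu^*$, and define

$$\|\xi\|_X=\|\xi\|_\mu+\|\nabla^2\xi\|,\qquad \|F\|_Y=\|F\|_\mu^*+\|F\| .$$

By eq. (B2), the $L^4$ norm of $\xi$ on any unit square $\square$ is $\lessapprox\|\xi\|_\mu$. Sobolev embedding, summation over squares and duality then give

$$\begin{gathered}\|\xi\|_\infty\lessapprox\|\xi\|_X,\qquad \|g\xi\|\lessapprox\|g\|_{H^1}\|\xi\|_\mu,\qquad \|F\|_Y\lessapprox\sum_\square\|F\|_{L^2(\square)},\\ \|g\xi\|_Z\lessapprox\|g\|_X\|\xi\|_Z\quad(Z=\mu,X,Y).\end{gathered} \tag{C1}$$

We write $\tilde O(A)$ for a quantity that is $\lessapprox A$ together with its first two derivatives in $\log\lambda$, $\log h$ and $\beta$.

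Since $U_0-e\notin L^2$, we use the profile

$$U=\frac{2fe_\varphi+(1-f^2)e}{1+f^2},\qquad f=\mu K_1(\mu r).$$

The function $zK_1(z)-1$ and its $z\partial_z$ derivatives are $O(z^2\log(2/z))$ for $z\le1$, and $zK_1(z)$ decays exponentially. Consequently

$$|\nabla^j(U-U_0)|\lessapprox\langle r\rangle^{-1-j}\min(1,\mu^2\langle r\rangle^2)\quad(j\le2),\qquad \|\nabla U\|_{H^2}\lesssim1, \tag{C2}$$

where $\langle r\rangle=(1+r^2)^{1/2}$.

Let $\rho=|\nabla U_0|^2=8\langle r\rangle^{-4}$, so that $-\Delta U_0=\rho U_0$. The residual satisfies

$$F_0:=(-\Delta+2k\nabla\times{}+\mu^2)(RU-e)-\rho RU=\tilde O\big(\delta\langle r\rangle^{-2}\langle\mu r\rangle^{-2}\big).$$

For the curl term, and for $r\le1$, this is immediate. For $r\ge1$ write $U-e=2fe_\varphi+\Xi$, with $\Xi=-2f^2(fe_\varphi+e)/(1+f^2)$. The operator $-\Delta+\mu^2$ annihilates $fe_\varphi$. What remains is $-\Delta(\Xi-\Xi|_{\mu=0})+\mu^2\Xi-\rho(U-U_0)$, which has the stated size. By eq. (C1), $F_0=\tilde O(\delta)$ in $Y$.

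Define $\zeta_{1,2}(n)=\partial_{1,2}n$, $\zeta_3(n)=-x\cdot\nabla n$ and $\zeta_4(n)=e\times n$. Fix a smooth radial cutoff $\chi\ge0$ and put $Z_j=\chi\zeta_j(RU)$. These fields are pointwise orthogonal to $RU$. We seek $n=RU+\xi$ and $p=\rho+q$ solving eq. (A1) with $\sum c_jZ_j$ added on the right:

$$\begin{aligned}(-\Delta+\mu^2-\rho)\xi-qRU-\textstyle\sum c_jZ_j&=-F_0-2k\nabla\times\xi+q\xi,\\ 2RU\cdot\xi+\eta q&=-\eta\rho-|\xi|^2,\\ \langle\xi,Z_j\rangle&=0 .\end{aligned} \tag{C3}$$

Keeping $q$ as an unknown removes the large factor $1/\eta$ from the nonlinear terms.

**Lemma C1.** *With the right sides of eq. (C3) replaced by $F$, $g_1+\eta g_2$ and $d_j$, the system has a unique solution, and*

$$\|\xi\|_X+\|q\|_Y+|c|\lessapprox\|F\|_Y+\|g_1\|_X+\|g_2\|_Y+|d| .$$

*Proof.* We may take $R=I$. Subtracting $g_2$ from $q$, and $g_1U/2$ plus a combination of the $Z_j$ from $\xi$, we may also take $g_1=g_2=d=0$. Then $q=-2\sigma/\eta$ with $\sigma=U\cdot\xi$. We first prove

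$$Q(\xi):=\|\xi\|_\mu^2-\int\rho|\xi|^2+\frac2\eta\|\sigma\|^2\gtrapprox\|\xi\|_\mu^2\quad\text{on }Z^\perp=\{\xi\in H^1:\langle\xi,Z_j\rangle=0\}. \tag{C4}$$

Consider first any $\xi\in H^1$ tangent to $U_0$. The form $Q_0=\int|\nabla\xi|^2-\rho|\xi|^2$ is the second variation at the identity map of $S^2$. It is nonnegative, has discrete spectrum, and has a six-dimensional kernel[22], spanned by the $\zeta_j(U_0)$ and the tilts $a'\times U_0$ with $a'\perp e$. Hence

$$\xi=\sum a_j\zeta_j(U_0)+a'\times U_0+\xi',\qquad \int|\nabla\xi'|^2+\rho|\xi'|^2\lesssim Q_0(\xi).$$

Averaging over $B_{1/\mu}$ and applying eq. (B2) to $\xi'$ gives

$$|a'|\lessapprox\mu\|\xi\|+Q_0^{1/2}+\mu\Big(|a'|+\sum|a_j|\Big).$$

Pairing with $\chi\zeta_j(U_0)$ bounds the $a_j$ by $|a'|+Q_0^{1/2}$ and the pairings themselves. Thus

$$\|\xi\|_\mu^2\lessapprox Q_0(\xi)+\mu^2\|\xi\|^2+\sum\langle\xi,\chi\zeta_j(U_0)\rangle^2 .$$

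If $\xi\in Z^\perp$ is tangent to $U$, projecting it onto $U_0^\perp$ changes it by $\lessapprox\mu\|\xi\|_\mu$, by eqs. (C1, C2). So eq. (C4) holds for such $\xi$.

In general write $\xi=\xi^\top+\sigma U$. Then $\xi^\top\in Z^\perp$ and $Q(\sigma U)\ge\|\nabla\sigma\|^2+\|\sigma\|^2/\eta$. The cross term is

$$2\int\sigma\,(2\nabla\xi^\top:\nabla U+\xi^\top\cdot\Delta U).$$

Its modulus is $\lessapprox\|\sigma\|\,\|\xi^\top\|_\mu$, so it is absorbed because $\eta\lessapprox1/h$. This proves eq. (C4).

The Lax-Milgram theorem now gives a unique solution with $\|\xi\|_\mu\lessapprox\|F\|_Y$. Testing with $Z_j$ bounds $c$, and the equation then bounds $\|q\|_\mu^*$. Its component along $U$ is

$$-\Delta\sigma+2\sigma/\eta=U\cdot F+(\rho-\mu^2)\sigma-2\nabla U:\nabla\xi-\Delta U\cdot\xi .$$

Testing with $\sigma/\eta$ bounds $\|q\|$. The first equation then bounds $\|\Delta\xi\|$. ∎

The curl term in eq. (C3) has norm $\lesssim k/\mu=h^{-1/2}$ from $X$ to $Y$, and the quadratic terms obey eq. (C1). By contraction, eq. (C3) has exactly one solution with $\|\xi\|_X+\|q\|_Y\le h^{-1/10}$. It depends smoothly on the parameters, and

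$$(\xi,q,c)=\tilde O(\delta)\quad\text{in }X\times Y\times\mathbb R^4. \tag{C5}$$

The derivative bounds follow by differentiating eq. (C3) and applying Lemma C1 again. Derivatives falling on the factor $\eta$ in $\eta q$ give terms of type $\eta g_2$. Those falling on $Z_j$ in the last line give terms of type $d_j$.

*Every equilibrium with $E\le E_0$ is a translate of one of these solutions, with $c=0$.* Indeed, Lemma B2 and eqs. (A3, C2) give $\|n-RU\|_\mu\lessapprox h^{-1/4}$. The Gram matrix $\langle Z_i,\zeta_j(RU)\rangle$ is uniformly invertible. By the inverse function theorem, the four orthogonality conditions can be met by changing the origin, $\log\lambda$ and $R$ by $\lessapprox h^{-1/4}$. Interpolation with the $H^2$ bounds on the gradients gives $\|\xi\|_X\lessapprox h^{-1/8}$. The first line of eq. (C3) then gives $\|q\|_Y\lessapprox h^{-1/8}$, so $(\xi,q)$ lies in the ball of uniqueness.

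*D. The critical field and the soft mode*

For a solution of eq. (C3), let $V'$ be the derivative of $V(R_{\beta'}n)$ at $\beta'=0$, and define $\Gamma$ by $8\pi k\Gamma=\mu^2S+\eta P/2-kV$. Varying $E$ by dilations and by spin rotations gives

$$8\pi k\,\Gamma=\sum c_j\langle Z_j,\zeta_3(n)\rangle,\qquad -kV'=\sum c_j\langle Z_j,\zeta_4(n)\rangle. \tag{D1}$$

We need three integrals. First, $\int\rho^2=64\pi/3$. Second, a Bloch field has $V(Rn)=2\pi\operatorname{tr}R\int uw'r\,dr$, with the $2\times2$ trace, so $V(RU)=4\pi\operatorname{tr}R+\tilde O(\mu^2)$. Third, splitting the integral at $r=\mu^{-1/2}$ and using $\int_a^\infty zK_1^2\,dz=\frac{a^2}2(K_0K_2-K_1^2)(a)$,

$$S(U)=8\pi\int_0^\infty\frac{f^2\,r\,dr}{1+f^2}=8\pi\ell+\tilde O(\mu),\qquad \ell=\log\frac2\mu-\gamma-\frac12\asymp L .$$

By eq. (C5), passing from $(RU,\rho)$ to $(n,p)$ changes $\mu^2S$ by $\tilde O(\mu\delta)$, and changes $V$, $V'$ and $P$ by $\tilde O(\delta)$. Put $W=h\lambda+\epsilon^2\lambda^{-3}$. Since $\mu\delta/k=\mu+\mu W\lessapprox h^{-1/2}W$, we obtain

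$$\Gamma=h\lambda\ell+\frac{4\epsilon^2}{3\lambda^3}-\frac{\operatorname{tr}R}2+\tilde O(h^{-1/2}W). \tag{D2}$$

*Symmetry.* An equilibrium has $\Gamma=V'=0$. By eq. (D2), $\operatorname{tr}R>0$, so $R=R_\beta$ with $\cos\beta>0$. The energy is invariant under joint rotations of space and spin, and under $n\mapsto(-n_1,n_2,n_3)(x_1,-x_2)$. The fields fixed by both are exactly the Bloch fields.

By uniqueness, the solution of eq. (C3) at $\beta=0$ is a Bloch field, with $c_1=c_2=c_4=0$ and $V'=0$. As $V'=-8\pi\sin\beta+\tilde O(\delta)$, including its $\beta$ derivative, it has no other zero with $\cos\beta>0$. At $\beta=0$, eq. (D1) makes $c_3$ a positive multiple of $\Gamma$. All our solutions have energy $8\pi+o(1)$. So the equilibria in Theorem 2 are given exactly by the zeros of $\Gamma(\lambda,h)$ at $R=I$.

*Counting.* Up to errors $\lessapprox h^{-1/2}W$,

$$\lambda\partial_\lambda\Gamma=h\lambda(\ell-1)-\frac{4\epsilon^2}{\lambda^3},\qquad (\lambda\partial_\lambda)^2\Gamma=h\lambda(\ell-2)+\frac{12\epsilon^2}{\lambda^3},\qquad h\partial_h\Gamma=h\lambda\big(\ell-\tfrac12\big).$$

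Hence $\Gamma$ is strictly convex in $\log\lambda$. It is positive at both ends of the range of $\lambda$, with slopes of opposite signs. At its minimum,

$$h\lambda\ell\asymp\epsilon^2\lambda^{-3}\asymp(h^3\epsilon^2L^3)^{1/4},$$

so $\partial_h\Gamma>0$ there. The minimum value is therefore strictly increasing in $h$. It is negative at $h=|T|^{1/4}$ and positive at $h=|T|^{1/3}$, so it vanishes at a unique $h_a$.

There are two simple zeros $\lambda_-<\lambda_+$ for $h<h_a$, a double zero $\lambda_a$ at $h_a$, and none for $h>h_a$. The fold is nondegenerate because $\partial_\lambda^2\Gamma$ and $\partial_h\Gamma$ are positive there.

Solving $\Gamma=\partial_\lambda\Gamma=0$ gives, with relative errors $\lessapprox h_a^{-1/2}$,

$$h_a\lambda_a=\frac3{4\ell-1},\qquad \frac{4\epsilon^2}{3\lambda_a^3}=\frac{\ell-1}{4\ell-1}. \tag{D3}$$

In particular $h_a\asymp|T|^{1/3}/L$. Combining eq. (D3) with $h_a\lambda_a^2=4\exp(-2\ell-2\gamma-1)$ and $\epsilon^{-2}=|T|+h_a$ gives eq. (3) and the formula for $\lambda_a$. Also $1-|n_a|^2=\eta p=O(|T|^{-1/3})$ by Lemma B2.

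*The Hessian.* At an equilibrium, half the Hessian is

$$\mathcal H=-\Delta+2k\nabla\times{}+\mu^2-p+\frac2\eta\,n\otimes n .$$

It is positive definite on $Z^\perp$. To see this, replace $(k,p,n)$ by $(sk,\rho+sq,U+s\xi)$ with $0\le s\le1$. The resulting forms are compact perturbations of positive definite ones, and at $s=0$ we recover $Q$. A null vector on $Z^\perp$ would lie in the kernel of a small perturbation of the invertible system in Lemma C1. So no eigenvalue reaches zero.

Let $\psi_{1,2}=\partial_{1,2}n$, $\psi_3=\zeta_3(n)+\lambda\partial_\lambda n$ and $\psi_4=\partial_\beta n$. These are the tangents to our family in a fixed length unit, and they lie in $H^1$. Differentiating the equation at $c=0$ and using the symmetries gives

$$\mathcal H\psi_{1,2}=0,\qquad \mathcal H\psi_3=(\lambda\partial_\lambda c_3)Z_3,\qquad \mathcal H\psi_4=(\partial_\beta c_4)Z_4. \tag{D4}$$

The matrix $\langle Z_i,\psi_j\rangle$ is diagonal by symmetry, and its entries are positive by eqs. (C2, C5). So the splitting $H^1=\operatorname{span}\{\psi_j\}\oplus Z^\perp$ is $\mathcal H$-orthogonal. By eq. (D1), $\partial_\beta c_4>0$, and $\partial_\lambda c_3$ has the sign of $\partial_\lambda\Gamma$. This gives the indices and kernels in (i) and (ii), with soft mode $\psi_3$. At $n_+$, coercivity transverse to translations gives strict local minimality.

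*The exponents.* Fix $T$. Near the fold, $|\lambda_\pm-\lambda_a|\asymp(b_a-b)^{1/2}$. Along the family, $\lambda\,dE/d\lambda=2c_3\langle Z_3,\psi_3\rangle$ is a positive multiple of $\Gamma$. Integrating from $\lambda_-$ to $\lambda_+$ gives the exponent $3/2$. Pairing eq. (D4) with the lowest eigenfunction of Bloch form shows that its eigenvalue at $n_+$ is $\nu\asymp\partial_\lambda\Gamma\asymp(b_a-b)^{1/2}$.

We define spin waves as in ref. [12], by linearized precession with the modulus kept in equilibrium. On axially symmetric perturbations, $\mathcal H$ splits into a Bloch block and a block $\mathcal H_r$ for the $e_r$ component. The latter stays positive definite at the fold. Minimizing the Bloch block over the longitudinal component gives an operator $\mathcal H_\theta$ on the polar component $a$. Precession gives $\ddot a=-\varsigma\mathcal H_r\varsigma\mathcal H_\theta a$, with a weight $\varsigma\propto|n|$. Hence

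$$\omega_0^2=\inf_a\frac{\langle a,\mathcal H_\theta a\rangle}{\langle a,(\varsigma\mathcal H_r\varsigma)^{-1}a\rangle}\asymp\nu .$$

The lower bound uses $\mathcal H_\theta\ge\nu$. For the upper bound, insert the polar component of the lowest eigenfunction, whose limit at the fold is nonzero. This completes the proof of Theorem 2.

*The energy at the fold.* Since $f'+f/r=-\mu^2K_0(\mu r)$,

$$\|\nabla U\|^2-8\pi=\int\frac{4(f'+f/r)^2}{(1+f^2)^2}\le4\pi\mu^2 .$$

By eqs. (C2, C3, C5), $2\langle\nabla U,\nabla\xi\rangle=2\int\rho\,U\cdot\xi=-\eta\int\rho^2$, up to errors $\lessapprox\mu\delta$. At the fold, eq. (D3) gives $\eta\sim3k/16$, $\mu^2=o(k)$ and $\mu^2S\sim6\pi k$. So

$$E(n_a)=D-kV=8\pi-12\pi k+o(k).$$

Raising $b$ to at most $2b_a$ at most doubles $h$, and adds at most $6\pi k+o(k)$ to $E(n_a)$. Since $\epsilon/\lambda_a\to0$, the field $n_a$ satisfies the hypotheses of Theorem 3(ii).

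*E. The annihilation event*

We use the units $\epsilon$ and $\epsilon^2$ for length and time, so that

$$\partial_tn=\Delta n-2\epsilon\nabla\times n-h\epsilon^2v+(1-|n|^2)n,\qquad dE/dt=-2\|\partial_tn\|^2 .$$

By eq. (A4), solutions are global and bounded, with bounded derivatives of each order for $t\ge1$. The density in eq. (2) is nonnegative for $h\ge2$, so the total dissipation is finite.

Suppose that $|v(x_j,t_j)|$ stays bounded away from zero for some $t_j\to\infty$. The translates then subconverge to an equilibrium, which has $E\le E_0$ by Fatou's lemma. This contradicts Theorem 2(iii) and proves Theorem 3(i).

For part (ii) we need the limit $T\to-\infty$. We twice use the following *annulus argument*. If a nonnegative radial function has a fixed modulus of continuity and exceeds a fixed level at radius $r$, then its integral is at least a constant times $r$.

**Lemma E1.** *Let $n=ue_\varphi+we$ be a bounded solution of $\partial_tn=\Delta n+(1-|n|^2)n$ on $\mathbb R^2\times\mathbb R$ that has a zero. Suppose that*

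$$\mathcal E(t)=\int|\nabla n|^2+\tfrac12(1-|n|^2)^2\le8\pi\ \text{ for all }t,\qquad \iint|\partial_tn|^2<\infty .$$

*Then $\sup\mathcal E=8\pi$. The zero is unique, lies at $r=0$, and has $\partial_ru\ne0$ and $\partial_tw\ne0$.*

*Proof. Step 1: the remote past.* Any limit of translates at times tending to $-\infty$ is a stationary solution of finite energy. Derrick's identity gives $|n|=1$ for it, so it is constant. Hence $s=|n|\to1$ and $\nabla n\to0$ uniformly as $t\to-\infty$.

Let $G(t)=\sup_{t'\le t}\|\nabla n(t')\|_\infty$. This is positive, since otherwise $n$ would be a constant unit vector for all time. Choose $t_i\to-\infty$ with $\|\nabla n(t_i)\|_\infty\ge G_i/2$, where $G_i=G(t_i)$. With $N=n/s$,

$$\big(\partial_t-\Delta+s(1+s)\big)(1-s)=s|\nabla N|^2,\qquad \partial_tN=\Delta N+|\nabla N|^2N+2\nabla\log s\cdot\nabla N .$$

The maximum principle and interior estimates give $|1-s|+|\nabla s|\le CG_i^2$ for $t\le t_i$.

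The rescaled maps $N(x/G_i,\ t_i+t/G_i^2)$, $t\le0$, therefore have bounded gradient, drift $O(G_i)$, and dissipation tending to zero. They subconverge locally, together with their gradients, to a time-independent harmonic map of Bloch form. By the annulus argument, the points where their gradient exceeds $1/4$ stay bounded, so the limit is not constant. After changing the signs of $u$ and $w$ if necessary, it is a dilate of $U_0$. Thus $\sup\mathcal E=8\pi$.

At early times write $N=\sin\theta\,e_\varphi+\cos\theta\,e$ with $\theta(0,t)=\pi$. The limit carries all the available energy, and the energy outside radius $r_0$ is at least $4\pi\int_{r_0}^\infty|\sin\theta\,\partial_r\theta|\,dr$. So the rescaled angles converge uniformly on $[0,\infty)$, as well as locally in $C^1$. Two facts follow for large $i$:

- $-d_i\le\theta(\cdot,t_i)\le\pi+d_i$, with $d_i\downarrow0$;
- $w(\cdot,t_i)$ changes sign exactly once.

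*Step 2: zeros lie on the axis.* While $s\ge1/2$,

$$\partial_t\theta=\Delta\theta+2\nabla\log s\cdot\nabla\theta-\frac{\sin2\theta}{2r^2}.$$

The constants $-d_i$ and $\pi+d_i$ are a subsolution and a supersolution, and $\theta$ lies strictly between them near $r=0$. Comparison, followed by $i\to\infty$, gives $0\le\theta\le\pi$ at all early times.

The bounded function $a=u/r$ solves the radial linear heat equation in four dimensions,

$$\partial_ta=\partial_r^2a+\frac3r\partial_ra+(1-|n|^2)a .$$

At each $t_i$ it is nonnegative and not identically zero. By the strong maximum principle, $a>0$ everywhere, including $r=0$. So every zero of $n$ lies on the axis and has $\partial_ru>0$.

*Step 3: there is one simple zero.* The component $w$ is a bounded radial solution of $\partial_tw=\Delta w+(1-|n|^2)w$. Its number of sign changes in $r$ cannot increase in time. This is Sturm's principle (see ref. [23]): by the maximum principle each nodal domain reaches back to the initial time, and different domains cannot cross in the $(r,t)$ half-plane. So $w$ has at most one sign change at any time.

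Let $(0,t_*)$ be a zero. The function $w(\cdot,t_*)$ is real analytic. It is not identically zero, because $\int u^2/r^2$ and $\int(1-u^2)^2$ cannot both be finite. Thus $w(r,t_*)=cr^{2l}+\cdots$ with $c\ne0$ and $l\ge1$.

Put $t'=t-t_*$. The terms of lowest parabolic degree in the Taylor series of $w$ solve the heat equation, so they equal

$$c\,l!\,(4t')^l\,\mathrm L_l\big(-r^2/4t'\big),$$

where $\mathrm L_l$ is the Laguerre polynomial. It has $l$ simple positive roots, so $w$ has at least $l$ sign changes just before $t_*$. Hence $l=1$ and $\partial_tw(0,t_*)=4c\ne0$.

The only sign change then lies at $r\approx2\sqrt{-t'}$, so $cw(\cdot,t_*)\ge0$. The strong maximum principle gives $cw>0$ for all $t>t_*$. No zero can follow another, which proves uniqueness. ∎

We now prove Theorem 3(ii). The degree of $n/|n|$ is conserved while $n$ has no zero, so by part (i) a zero exists. Suppose that the remaining assertions fail along a sequence with $T\to-\infty$, $\delta_0\to0$ and $C\to\infty$. Then $\epsilon\to0$, and $h\epsilon^2\to0$ because $b\le|T|$.

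Let $(x_j,t_j)$ be any zero of the $j$-th solution. We have $t_j\to\infty$, because spatial translates of the initial data subconverge to constant unit vectors, which are stationary for the limit equation. The annulus argument, applied to $(1-|n|^2)^2$, bounds $x_j$. After a time shift by $t_j$, a subsequence therefore converges smoothly on compact sets to a solution as in Lemma E1.

The zero of this limit is on the axis, and $u/r\ne0$ near it. So $x_j=0$ for large $j$, and $\partial_ru$ and $\partial_tw$ at the zero have finite nonzero limits. In the original units, these are the bounds on $\alpha_1^2$ and $|\alpha_2|$ in eq. (5).

The only remaining possibility is a second zero, at a time $t_j'>t_j$. If $t_j'-t_j$ stays bounded, both zeros converge to the unique zero of the limit. This contradicts the inverse function theorem, since the space-time Jacobian there is $(\partial_ru)^2\partial_tw\ne0$. If $t_j'-t_j\to\infty$, a fixed amount of energy has been dissipated near $t_j$, because $\partial_tw\ne0$ there. The limit taken around $t_j'$ then has $\sup\mathcal E<8\pi$, contradicting Lemma E1.

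The zero is therefore unique. Since $w(0,t)\to1$, we have $\alpha_2>0$. This completes the proof of Theorem 3.
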